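# Constant factor Approximation Algorithm for Generalized Point-to-Point Connection, and Constrained Forests without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an $8$-approximation for the generalized point-to-point connection problem (G-P2P), which asks for a cheapest forest in which every component has at least as much supply as demand. The guarantees previously stated for this problem are logarithmic. Our result follows from a general theorem that removes the symmetry assumption from the constrained forest framework of Goemans and Williamson. If instances with one client can be approximated within $\alpha$, then instances with any number $\tau$ of clients can be approximated within $2\alpha+4$, and also within $\alpha+O(\sqrt\alpha)$. The earlier bound was $O(\alpha\log\tau)$. As a by-product, the ratio for the multiroot covering Steiner problem drops from $O(\log^4 n)$ to $O(\log^3 n)$. When the supplies are facilities to be opened under a budget, we obtain an $O(1/\epsilon^2)$ factor that respects arbitrary hard capacities and exceeds the budget by a factor of at most $1+\epsilon$.

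**keywords:** Generalized Point-to-Point Connection, Constrained Forest, Hard Capacities

## 1 Introduction

Connecting demand to supply is a classical theme of network design. We study the version in which supplies have hard capacities and need not all be used. In the *generalized point-to-point connection problem* (G-P2P), we are given an undirected graph $G=(V,E)$, an integer cost $c_e\ge 0$ for each edge and an integer *charge* $b(v)$ for each vertex. A negative charge is a demand and a positive charge is a capacity. The goal is a cheapest $F\subseteq E$ such that every connected component of $(V,F)$ has non-negative total charge.

The problem contains rooted $k$-MST: give the root charge $1-k$ and every other vertex charge $1$. It also contains Steiner forest: give the $i$-th pair the charges $2^i$ and $-2^i$. We prove the following.

**Theorem 1.** *G-P2P has a deterministic polynomial time $8$-approximation algorithm.*

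G-P2P is an instance of the following *constrained forest problem*. A polynomial time test declares each subset of $V$ to be *self-sufficient* or *deficient*. The empty set is self-sufficient, and

> **(D)** the union of two disjoint self-sufficient sets is self-sufficient.

An edge set $F$ is *feasible* if all components of $(V,F)$ are self-sufficient. We assume that $E$ is feasible, and we want a cheapest feasible set. A vertex $v$ is a *client* if $\{v\}$ is deficient. The number of clients is denoted by $\tau$, and the instance is *rooted* if $\tau\le1$.

A *minor* $G[S]/\Pi$ is given by a set $S\subseteq V$ and a partition $\Pi$ of $S$. Each part, connected or not, is identified to a single vertex of the induced graph $G[S]$. A set of parts is self-sufficient if their union is, so minors also satisfy (D).

**Theorem 2.** *Suppose that the feasible rooted minors of a constrained forest instance can be approximated within $\alpha\ge1$ in polynomial time. Then, for every rational $\theta\in(0,1)$, the instance can be approximated in polynomial time within*
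$$\frac{2}{\theta}+\frac{\alpha}{1-\theta}.$$
*In particular, the ratios $2\alpha+4$ and $\alpha+O(\sqrt{\alpha})$ are attainable.*

The leading term cannot be improved for a class of problems closed under minors, because such a class contains its rooted instances.

In the *multiroot covering Steiner problem* there are several roots, each with its own groups of vertices. For each group $X$ of a root, the component of that root must contain at least $k_X$ vertices of $X$.

**Corollary 1.** *The multiroot covering Steiner problem has a randomized polynomial time $O(\log^3 n)$-approximation, where $n$ is the size of the input.*

Finally, we put a budget on the supplies. In the *capacitated knapsack forest problem* (CKnF), vertex $v$ has demand $d_v$. Facility $i$ is located at a vertex and has capacity $u_i$ and opening cost $f_i$. All these numbers are non-negative integers. We must open facilities of total cost at most $\mathcal B$ and choose edges so that the open capacity in every component covers its demand. The cost of the edges is to be minimized.

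**Theorem 3.** *For every fixed $\epsilon\in(0,1]$, CKnF can be approximated in polynomial time within $O(1/\epsilon^2)$, with all capacities respected and with opening cost at most $(1+\epsilon)\mathcal B$.*

### 1.1 Motivation and Challenges

Steiner forest and $k$-MST have had constant factor approximations since the 1990s. For their common generalization G-P2P, Hajiaghayi, Khandekar, Kortsarz and Nutov [16] obtained a logarithmic ratio, which left open whether a constant is possible.

The natural LP requires one unit of edges to leave each deficient set, and its integrality gap is unbounded. Take a star with unit costs, a center of charge $-k$ and $2k-1$ leaves of charge $1$. The value $1/k$ on every edge is feasible and costs less than $2$, whereas the optimum is $k$.

One might instead serve the clients one at a time with a rooted algorithm. But a client may take supply that the optimum reserves for another client. The two then compete for the remaining supply, and the same optimal edges get charged again. The challenge is to order the rooted problems so that each optimal edge pays only once.

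### 1.2 Related Work

Goemans and Williamson [11], extending Agrawal, Klein and Ravi [1], gave a $2$-approximation when the deficient sets satisfy (D) and are closed under complementation. This covers G-P2P when the total charge is zero. For arbitrary charges, Hajiaghayi *et al.* [16] gave the ratio $O(\log\min\{|V|,\,2+b(V)\})$.

The work closest to ours is that of Nutov and Vaknin [20], who call the families with property (D) *disjointness-compliable*. They proved the ratio $O(\alpha\log\tau)$. From it they derived a deterministic $O(\log n)$ ratio for G-P2P and an $O(\log^4 n)$ ratio for multiroot covering Steiner. Theorem 2 removes the factor $\log\tau$.

Zhao and Xiao [21] very recently obtained a constant factor for capacitated-cable facility location with hard facility capacities, and for the airport and railway problem. G-P2P corresponds to cables of unlimited capacity. We have not checked whether their hypotheses admit this regime. If they do, their result also gives a constant for G-P2P. The arbitrary families of Theorem 2 and the budget of Theorem 3 are not part of that problem.

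For the rooted problems we use Garg's $k$-MST algorithm [10], the extension to quotas described by Johnson, Minkoff and Phillips [17], and the covering Steiner algorithm of Gupta and Srinivasan [15].

### 1.3 Our techniques

Our scheme resembles the one that Grover, Gupta, Khuller and Pancholi [14] used for capacitated knapsack median. They cluster a fractional solution and arrange the clusters in a rooted routing tree. They then group the clusters into meta-clusters that nearly meet their own demand. The budget is handled by an LP with very few fractional facilities, after the expensive facilities have been guessed. Related groupings appear in [3, 7], and the treatment of the budget goes back to [18].

We run the rounding inside the ellipsoid method, as in Carr *et al.* [4] and later work on capacitated problems [2, 6, 7, 19]. The idea of solving an almost isolated part of a fractional solution locally is used for capacitated $k$-median by Li [19] and by Demirci and Li [7]. What we add is the choice of a Gomory–Hu tree as the routing tree, and the inequality of Lemma 5.

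**High Level Ideas:** In [14], a meta-cluster passes unmet demand to its parent, and this contributes to the capacity violation. Here a meta-cluster meets all of its demand and passes only its surplus upwards.

Given a fractional edge vector $z$, clients that are $\theta$-connected under $z$ form a cluster. Connecting the clusters internally is a cheap Steiner forest problem. The cuts of capacity below $\theta$ arrange the clusters in a tree, and each subtree is a meta-cluster. Going bottom-up, a meta-cluster has at most one cluster that is not yet served, so it poses a rooted problem.

Now take any feasible solution, and consider the meta-clusters that none of its edges leaves. We show that it contains *disjoint* solutions to their rooted problems, even when these meta-clusters are nested. This gives a valid linear inequality. If $z$ satisfies it, the rooted solutions are cheap. If not, the inequality cuts off $z$.

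## 2 Constrained Forest Problem

Let $\delta(S)$ be the set of edges with exactly one end in $S$. For $z\in\mathbb R^E$, write $c(z)=\sum_e c_ez_e$ and $z(A)=\sum_{e\in A}z_e$. Let $OPT$ be the optimal cost. For an integer $K$, define
$$P_K=\operatorname{conv}\{\chi^F:\ F\text{ is feasible and }c(F)\le K\},$$
where $\chi^F$ is the incidence vector of $F$. We use three standard results.

**(F1)** *Gomory and Hu [12].* For capacities $z\ge0$, one can compute in polynomial time a tree on $V$ with the following property. For each tree edge $st$, the two sides of that edge form a minimum $s$–$t$ cut. The capacity of this cut is the *weight* of the tree edge.

**(F2)** *Steiner forest [1, 11].* Given disjoint vertex sets, one can compute in polynomial time an edge set $L$ that connects each of them. It satisfies $c(L)\le 2c(x)$ for every $x\ge0$ such that $x(\delta(S))\ge1$ whenever $S$ splits one of the given sets.

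**(F3)** *Ellipsoid method [13].* Given a separation oracle for a polytope with $0/1$ vertices, one can find a point of the polytope, or assert that it is empty, in oracle-polynomial time.

The next observation applies to minors as well.

**Lemma 1.** *Suppose that $V$ is partitioned into self-sufficient sets, each contained in a component of $(V,F)$. Then $F$ is feasible.*

*Proof.* Every component is a disjoint union of sets of the partition. Apply (D). ∎

In Sections 2.1–2.4 we fix $\theta\in(0,1)$ and an arbitrary rational vector $z\ge0$.

### 2.1 Simplifying the problem instance

**Partitioning the clients into clusters:** Compute the tree of (F1) for $z$. Call a tree edge *light* if its weight is less than $\theta$. Deleting the light edges partitions $V$ into sets $V_a$, $a\in A$. The clients in $V_a$ form the *cluster* $C_a$, which may be empty.

**Lemma 2.** *An edge set $L$ that connects each cluster and has $c(L)\le 2c(z)/\theta$ can be found in polynomial time.*

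*Proof.* Let $S$ separate two clients of $C_a$. The tree path between them has no light edge, and $S$ separates the ends of some edge of this path. By (F1), $z(\delta(S))\ge\theta$. Apply (F2) with $x=z/\theta$. ∎

### 2.2 Constructing the Routing Tree and the Meta-clusters

Contract each $V_a$ in the Gomory–Hu tree, and root the resulting tree on $A$ at an arbitrary node. This is the *routing tree*. The *meta-cluster* $S_a$ is the union of the sets $V_{a'}$ over all nodes $a'$ in the subtree of $a$, including $a$ itself.

**Lemma 3.** *(i) $S_a$ is the disjoint union of $V_a$ and the meta-clusters of the children of $a$. (ii) $z(\delta(S_a))<\theta$ for every $a$. (iii) If some component of $G[S_a]$ is deficient, then every feasible $F$ satisfies*
$$\chi^F(\delta(S_a))\ge1. \tag{1}$$

*Proof.* Claim (i) follows from the definition.

(ii) At the root, $S_a=V$ and the cut is empty. Otherwise $S_a$ is one side of a light edge.

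(iii) Suppose that no edge of $F$ leaves $S_a$. Then every component of $G[S_a]$ is a union of components of $(V,F)$, and so it is self-sufficient by (D). ∎

If the hypothesis of (iii) holds for some $a$, then (1) is a valid inequality that $z$ violates. In Sections 2.3 and 2.4 we assume that it holds for no $a$.

### 2.3 Making the Meta-clusters self-sufficient

A *rooted solver* takes a feasible rooted minor. It returns a feasible edge set $H$ and a rational number $\ell$, of polynomial size, that lies between $0$ and the optimum of the minor. An $\alpha$-approximation algorithm is a rooted solver with $\ell=c(H)/\alpha$. Section 3 uses a different solver.

> **Algorithm 1: Serving the meta-clusters.** Process the nodes $a\in A$, children before parents.
>
> 1. Let $\Pi^0_a$ be the partition of $S_a$ consisting of:
>    - all parts of $\Pi_{a'}$, for the children $a'$ of $a$;
>    - the cluster $C_a$, if it is not empty;
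>    - the singletons $\{v\}$ for $v\in V_a\setminus C_a$.
> 2. Run the rooted solver on $I_a=G[S_a]/\Pi_a^0$, obtaining $H_a$ and $\ell_a$.
> 3. Obtain $\Pi_a$ by merging the parts of $\Pi^0_a$ that are connected by $H_a$.

**Lemma 4.** *(i) Each $I_a$ is a feasible rooted minor, and all parts of $\Pi_a$ are self-sufficient. (ii) If $a'$ is a proper descendant of $a$, then each part of $\Pi_{a'}$ lies inside a part of $\Pi^0_a$. (iii) If $L$ connects each cluster, then $L\cup\bigcup_a H_a$ is feasible.*

*Proof.* (i) We use induction on the routing tree. The parts inherited from the children are self-sufficient. So are the singletons, since they are not clients. Thus only $C_a$ can be deficient, and $I_a$ is rooted.

Each component of $I_a$ is a union of components of $G[S_a]$. These are self-sufficient by our assumption, so $I_a$ is feasible. The parts of $\Pi_a$ are self-sufficient because $H_a$ is feasible for $I_a$.

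(ii) Parts are only ever merged on the way up the tree.

(iii) Every part is built from clusters and singletons by merging along edges of the sets $H_a$. Hence it lies in one component of $L\cup\bigcup_aH_a$. Apply Lemma 1 to the partition at the root. ∎

### 2.4 Formulating the new inequality

The following lemma is the main step.

**Lemma 5.** *The incidence vector $x$ of every feasible edge set satisfies*
$$\sum_{a\in A}\ell_a\,\bigl(1-x(\delta(S_a))\bigr)\ \le\ c(x). \tag{2}$$

*Proof.* Let $F$ be feasible and $x=\chi^F$. Call a node $a$ *closed* if no edge of $F$ leaves $S_a$. For a closed node $a$, let $M(a)$ be the set of its topmost closed proper descendants. Define
$$W_a=S_a\setminus\bigcup_{a'\in M(a)}S_{a'},$$
and let $F_a$ be the set of edges of $F$ with both ends in $W_a$.

*The sets $F_a$ are pairwise disjoint.* Take two distinct closed nodes. If neither is a descendant of the other, their meta-clusters are disjoint. If $a''$ is a proper descendant of $a$, then $S_{a''}\subseteq S_{a'}$ for some $a'\in M(a)$, so $S_{a''}$ misses $W_a$.

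*The set $F_a$ is feasible for $I_a$.* The meta-cluster of a closed node is a union of components of $(V,F)$. Hence so is $W_a$. Partition $S_a$ into

- the components of $(V,F)$ contained in $W_a$, and
- the parts of $\Pi_{a'}$, for $a'\in M(a)$.

A set of the first kind is self-sufficient because $F$ is feasible, and it is connected by $F_a$. A set of the second kind is self-sufficient by Lemma 4(i), and it lies inside a single vertex of $I_a$ by Lemma 4(ii). So every component that $F_a$ forms in $I_a$, viewed as a subset of $S_a$, is a disjoint union of these self-sufficient sets. By (D), it is self-sufficient.

It follows that $\ell_a\le c(F_a)$ for every closed $a$, and therefore
$$\sum_{a\text{ closed}}\ell_a\le c(F).$$
In (2), the factor $1-x(\delta(S_a))$ equals $1$ at closed nodes and is at most $0$ at all other nodes. Since $\ell_a\ge0$, the inequality follows. ∎

### 2.5 Obtaining an integral solution

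> **Algorithm 2: Round or cut.** The input is an integer $K$ and a rational vector $z$.
>
> 1. If $z\ge0$ or $c(z)\le K$ fails, return the violated constraint.
> 2. Construct the clusters and the meta-clusters for $z$.
> 3. If some $G[S_a]$ has a deficient component, return inequality (1).
> 4. Run Algorithm 1. If $z$ violates (2), return inequality (2).
> 5. Otherwise *succeed*. Output the set $L$ of Lemma 2 and all pairs $(H_a,\ell_a)$.

**Lemma 6.** *Given a polynomial time rooted solver, one can find in polynomial time a successful run of Algorithm 2 with*
$$c(L)\le\frac{2\,OPT}{\theta}\qquad\text{and}\qquad\sum_{a}\ell_a\le\frac{OPT}{1-\theta}.$$

*Proof.* Consider a successful run with parameter $K$. Lemma 2 gives $c(L)\le 2K/\theta$. Since $z$ satisfies (2), Lemma 3(ii) gives
$$(1-\theta)\sum_a\ell_a\le\sum_a\ell_a\bigl(1-z(\delta(S_a))\bigr)\le c(z)\le K.$$
It therefore suffices to succeed with some $K\le OPT$.

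An unsuccessful run returns an inequality of polynomial size that is violated by $z$. By Lemmas 3(iii) and 5, this inequality is valid for $P_K$. Run (F3) on $P_K$ with Algorithm 2 as the oracle, and stop at the first success. If (F3) outputs a point of $P_K$, then Algorithm 2 succeeds on that point, since no valid inequality cuts it off. So in polynomial time we either succeed or learn that $K<OPT$.

Now use binary search over the integers between $-1$ and $c(E)$. Maintain a value known to be below $OPT$ and a larger value for which we have succeeded. When the two are consecutive, the larger is at most $OPT$. ∎

**Proof of Theorem 2:** Use the $\alpha$-approximation as the solver, with $\ell_a=c(H_a)/\alpha$. The set $L\cup\bigcup_aH_a$ is feasible by Lemma 4(iii). By Lemma 6, it costs at most $\bigl(2/\theta+\alpha/(1-\theta)\bigr)OPT$. The choices $\theta=1/2$ and $\theta=1/(1+\lceil\sqrt\alpha\rceil)$ give the two particular ratios. ∎

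For G-P2P we use the following result.

**(F4)** *Quota tree [10, 17].* Given a root, non-negative vertex weights and a quota $Q$, the cheapest tree that contains the root and has weight at least $Q$ can be approximated within $2$ in deterministic polynomial time.

**Proof of Theorem 1:** Call $S$ self-sufficient if $b(S)\ge0$. Then (D) holds. A minor without a client needs no edges. In any other rooted minor, one vertex has charge $-Q<0$ and the rest have non-negative charges. This is a quota tree problem in which the root has weight $0$. Theorem 2 with $\alpha=2$ and $\theta=1/2$ gives the ratio $8$. ∎

For polynomially bounded charges, (F4) reduces to Garg's $k$-MST theorem by attaching zero-cost leaves. For charges written in binary, it uses the implicit treatment of these leaves described in [17]. That treatment affects only the value of the constant. Lemma 7 below, with $p=2$ and no opening costs, gives $\alpha=16$ for binary charges without it.

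**Proof of Corollary 1:** Call $S$ self-sufficient if $|S\cap X|\ge k_X$ for every group $X$ of every root in $S$. Then (D) holds.

Consider a rooted minor with deficient part $C$. The roots in any other part are satisfied within that part. So the task is to find a tree containing $C$ that meets the requirements of the roots in $C$. Attach to each part one zero-cost leaf for each original vertex in it, and let these leaves represent the group members. The result is an ordinary covering Steiner instance of polynomial size.

That problem has a randomized $O(\log^3n)$-approximation [8, 15]. We make polynomially many calls to it, and by repeating each call we ensure that all achieve this ratio with high probability. Apply Theorem 2. ∎

## 3 Capacitated Knapsack Forest Problem

For small $\theta$, Lemma 6 loses almost nothing on $\sum_a\ell_a$. It remains to design a rooted solver that loses almost nothing on the opening costs. We combine the Lagrangian argument for $k$-MST [5, 9] with the guessing and extreme point steps of [14, 18]. We use one more result of Goemans and Williamson.

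**(F5)** *Prize-collecting Steiner tree [11]; see also [5].* Given a root and penalties $\pi\ge0$, one can find in polynomial time a tree $T$ containing the root such that, for every tree $T'$ containing the root,
$$c(T)/2+\pi(V\setminus T)\le c(T')+\pi(V\setminus T').$$

In the rooted problem we are given a root, a quota $Q$, and facilities with integer capacities and opening costs. A *solution* is a tree $T$ containing the root, together with a set $O$ of facilities on $T$ such that $u(O)\ge Q$. Let $opt$ be the minimum of $c(T)+f(O)$.

**Lemma 7.** *For every fixed integer $p\ge2$, a solution with $c(T)\le 8p\cdot opt$ and $f(O)\le(1+4/p)\,opt$ can be found in polynomial time.*

*Proof.* The case $opt=0$ is detected and solved by using only edges and facilities of cost zero. So let $opt\ge1$. We generate polynomially many candidates, discard the infeasible ones, and return one that minimizes
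$$\ell=\max\Bigl\{\frac{c(T)}{8p},\ \frac{f(O)}{1+4/p}\Bigr\}. \tag{3}$$
It suffices to exhibit a candidate with $\ell\le opt$. Let $(T^*,O^*)$ be optimal. We may assume that all capacities are positive.

*Guessing the expensive facilities.* Guess the set $O_0$ of the $p$ most expensive facilities of $O^*$, or all of $O^*$ if it is smaller. Open them and join them to the root by shortest paths, at edge cost at most $p\cdot opt$. If $Q'=Q-u(O_0)\le0$, we are done.

Otherwise $|O_0|=p$, and the smallest cost $f_{\max}$ in $O_0$ is at most $opt/p$. Guess also the largest distance $R\le opt$ from the root to a facility of $O^*$. Let $I$ be the set of facilities outside $O_0$ that cost at most $f_{\max}$ and lie within distance $R$ of the root. Then $O^*\setminus O_0\subseteq I$. Put $\Lambda=opt-f(O_0)$.

*Finding two trees.* For $\mu\ge0$, give facility $i\in I$ the penalty $\max\{0,\mu u_i-f_i\}$ at its vertex. Let $T$ be the tree of (F5), and let $O$ be the set of facilities on $T$ with positive penalty. Comparing with $T^*$ gives
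$$c(T)/2+f(O)\le\Lambda+\mu\,(u(O)-Q'). \tag{4}$$
For $\mu=0$ we have $u(O)=0<Q'$. If $\mu$ exceeds the sum of all edge and opening costs, then (4) forces $u(O)\ge Q'$.

Binary search yields $\mu_1<\mu_2$ with $\mu_2-\mu_1\le1/(p\,u(I))$, and corresponding pairs $(T_1,O_1)$ and $(T_2,O_2)$ with $u(O_1)<Q'\le u(O_2)$. Choose $\gamma_1,\gamma_2\ge0$ with $\gamma_1+\gamma_2=1$ and $\gamma_1u(O_1)+\gamma_2u(O_2)=Q'$. Write $v_j=c(T_j)/2+f(O_j)$. Averaging (4) gives
$$\gamma_1v_1+\gamma_2v_2\le\Lambda+(\mu_2-\mu_1)\,u(I)\le\Lambda',\qquad\text{where }\Lambda'=\Lambda+opt/p. \tag{5}$$
Note that $\Lambda'\le\frac32\,opt$.

*Case 1: $\gamma_1<1/p$.* Add $T_2$ and $O_2$. By (5), $v_2\le\frac{p}{p-1}\Lambda'$. So the total opening cost is at most $\frac{p+1}{p-1}opt\le(1+4/p)\,opt$. The total edge cost is at most $p\cdot opt+4\Lambda'\le8p\cdot opt$.

*Case 2: $\gamma_1\ge1/p$.* Add $T_1$, which costs at most $2p\Lambda'$ by (5). The set $J=O_2\setminus O_1$ is not empty. Double $T_2$ into a closed walk. The first visits to the facilities of $J$ order them cyclically and cut the walk into legs of total cost $2c(T_2)$.

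On a circle of circumference $u(J)$, give each $i\in J$ an interval of length $u_i$, in this cyclic order. Each leg corresponds to the point between two consecutive intervals. Choose a uniformly random arc of length $\gamma_2u(J)$, and let $y_i$ be the fraction of the interval of $i$ that it covers.

Let $P$ be the union of the legs whose points lie in the arc. If there are none, let $P$ be the vertex of the only facility that the arc meets. Then $P$ is connected and contains every $i\in J$ with $y_i>0$. Moreover,
$$\sum_{i\in J}u_iy_i=\gamma_2u(J),\qquad \mathbb E[y_i]=\gamma_2,\qquad \mathbb E[c(P)]\le2\gamma_2c(T_2).$$
So some arc satisfies
$$\sum_{i\in J}f_iy_i+c(P)/4\le\gamma_2\bigl(f(J)+c(T_2)/2\bigr). \tag{6}$$
There are only $O(|J|^2)$ possibilities for $P$, and we try them all. For an arc satisfying (6), we have $c(P)\le4\Lambda'$. Add $P$ and a shortest path from the root to $P$, which costs at most $R$.

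Extend $y$ by $y_i=1$ on $O_1\cap O_2$, by $y_i=\gamma_1$ on $O_1\setminus O_2$, and by zero elsewhere. Then $\sum_iu_iy_i=Q'$, and (5) and (6) give $\sum_if_iy_i\le\Lambda'$. Hence the LP
$$\min\Bigl\{\sum_i f_iw_i:\ \sum_iu_iw_i\ge Q',\ 0\le w_i\le1\Bigr\},$$
taken over the facilities of $I$ on $T_1\cup P$, has value at most $\Lambda'$.

An optimal extreme point of this LP has at most one fractional coordinate. Open all facilities in its support. The total opening cost is at most
$$f(O_0)+\Lambda'+f_{\max}\le(1+2/p)\,opt.$$
The total edge cost is at most
$$p\cdot opt+2p\Lambda'+4\Lambda'+R\le(4p+7)\,opt\le8p\cdot opt.$$

In both cases, a spanning tree of the chosen edges gives the required candidate. ∎

**Proof of Theorem 3:** If $\mathcal B=0$, discard the facilities of positive cost and apply Theorem 1. Otherwise let $p=\lceil12/\epsilon\rceil$, let $c^*$ be the optimum of the CKnF instance, and let $D>0$ be a number with $D\ge c^*$.

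Construct a G-P2P instance as follows. Vertex $v$ gets charge $-d_v$. Facility $i$ becomes a new leaf of charge $u_i$, attached to its location by a *facility edge* of cost $(pD/\mathcal B)f_i$. Buying this edge means opening $i$. The instance has $OPT\le(p+1)D$. When running the algorithm, we scale all costs to integers.

Facility leaves are not clients. So in each minor $I_a$, a facility leaf is either a singleton part or has been merged through its own edge, which is already bought. Hence $I_a$ is a rooted problem of the kind treated in Lemma 7:

- each singleton leaf whose edge is present is a facility with the cost of that edge;
- each other part of positive charge, apart from isolated leaves, is a facility of cost zero.

Lemma 7, with $\ell$ as in (3), is therefore a rooted solver for these minors.

Apply Lemma 6 with $\theta=1/p$. Remove all facility edges from $L$. It still connects each cluster, so the solution is feasible by Lemma 4(iii), and no capacity is violated. The ordinary edges cost at most
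$$2p\cdot OPT+8p\cdot\frac{p}{p-1}\,OPT\le18p(p+1)D.$$
The opened facilities cost at most
$$\frac{\mathcal B}{pD}\Bigl(1+\frac4p\Bigr)\frac{p}{p-1}\,(p+1)D\le\Bigl(1+\frac4p\Bigr)^2\mathcal B\le(1+\epsilon)\mathcal B.$$

Finally, let $D_0=1/(20p(p+1))$, and try $D=D_0,2D_0,4D_0,\dots$ up to the first value exceeding $c(E)$. Return the cheapest solution whose opening cost is at most $(1+\epsilon)\mathcal B$. If $c^*\ge1$, some trial has $c^*\le D\le2c^*$, and its edge cost is at most $36p(p+1)c^*$. If $c^*=0$, the trial $D_0$ has edge cost less than $1$, and hence $0$. ∎

## 4 Conclusion

We showed that a constrained forest problem without symmetry can be approximated as well as its rooted version, up to a constant factor. This gives the ratio $8$ for G-P2P and saves a logarithmic factor for multiroot covering Steiner. It also handles a budget on hard-capacitated facilities, at a loss of $1+\epsilon$ in the budget.

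Several questions remain. Steiner forest and $k$-MST both admit the ratio $2$, so the factor $8$ may have room for improvement. Our algorithm relies on the ellipsoid method, and a combinatorial one would be welcome. We also do not know whether the budget in Theorem 3 can be met exactly.
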